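\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathcal{I}}
\newcommand{\iR}{\hat{\mathcal{R}}}
\newcommand{\isB}{\hat{\mathscr{B}}}
\newcommand{\ellhat}{\hat\ell}
\newcommand{\DesR}{\mathrm{Des}_R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dash}{\text{ --- }}

\begin{document}

\title{Braid relations for involution words by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the involution words for a twisted involution in a Coxeter group are connected by braid relations, half-braid relations, and exceptional relations of types $^2A_3$, $B_3$, $H_3$, and $D_4$. Marberg proved this by computer in finite and affine type, and Hansson and Hultman proved it in general. Our proof also covers all Coxeter groups. Its main step is a count of the roots in a plane that a twisted involution makes negative.
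\end{abstract}

\section{Introduction}

Fix a Coxeter system $(W,S)$. Write $\ell$ for its length function and $m(s,t)$ for the order of $st$. The \emph{Demazure product} $\circ$ is the associative product on $W$ in which $s\circ s=s$ for $s\in S$, and $u\circ v=uv$ whenever $\ell(uv)=\ell(u)+\ell(v)$. By a \emph{word} we mean a finite sequence in $S$. Matsumoto's theorem says that any two reduced words for an element of $W$ are connected by the \emph{braid relations}
\begin{equation}\label{braid-eq}
(\dash,\underbrace{s,t,s,\dots}_{m(s,t)\text{ letters}},\dash)\sim(\dash,\underbrace{t,s,t,\dots}_{m(s,t)\text{ letters}},\dash).
\end{equation}
Throughout, matching dashes denote subwords that are the same on both sides.

Now let $w\mapsto w^*$ be a self-inverse automorphism of $W$ preserving $S$, so that $(W,S,*)$ is a \emph{twisted Coxeter system}. Its \emph{twisted involutions} are the elements of $\I_*=\{z\in W: z^*=z^{-1}\}$. Define the \emph{value} of a word $(s_1,\dots,s_n)$ to be
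\[
s_n^*\circ\cdots\circ s_1^*\circ s_1\circ\cdots\circ s_n\in\I_* .
\]
The shortest words with value $z$ are the \emph{involution words} for $z$, and we denote the set of them by $\iR_*(z)$. These words go back to Richardson and Springer \cite{RS}; see also \cite{HMP,H2}.

In general, more than the braid relations is needed to connect $\iR_*(z)$. A \emph{half-braid relation} is a relation
\begin{equation}\label{half-eq}
(\underbrace{s,t,s,\dots}_{k\text{ letters}},\dash)\sim(\underbrace{t,s,t,\dots}_{k\text{ letters}},\dash)
\end{equation}
in which $1\le k<m(s,t)$ and the two $k$-letter prefixes are involution words for the same element. Let $\isB$ be the set of all braid and half-braid relations.

\begin{example}\label{ex}
Take $W=S_4$ and $s_i^*=s_{4-i}$, where $s_i=(i,i+1)$, and abbreviate $s_i$ to $i$. The only half-braid relation is $(1,\dash)\sim(3,\dash)$. The eight involution words for the longest element fall into two classes under $\isB$:
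\[
\{2132,\ 2312\}\qquad\text{and}\qquad\{2123,\ 1213,\ 1231,\ 3213,\ 3231,\ 2321\}.
\]
\end{example}

There are four obstructions of this kind. Call a subset $J=J^*\subset S$ \emph{exceptional} if it has one of the forms below. In each case its Coxeter diagram is a star with center $x$, so the leaves $a,b$ or $a,b,c$ commute with one another. In type $^2A_3$ we require $a^*=b$, and in the other types we require $*$ to fix every element of $J$.
\[
\begin{array}{c|c|c}
\text{Type} & m(x,a),\ m(x,b),\ \dots & \text{Exceptional relation}\\ \hline
{}^2A_3 & 3,\ 3 & (x,a,b,x,\dash)\sim(x,a,x,b,\dash)\\
B_3 & 3,\ 4 & (x,a,b,x,a,b,\dash)\sim(a,b,x,a,b,x,\dash)\\
H_3 & 3,\ 5 & (x,a,b,x,a,b,x,a,b,\dash)\sim(a,b,x,a,b,x,a,b,x,\dash)\\
D_4 & 3,\ 3,\ 3 & (x,a,b,c,x,a,b,c,\dash)\sim(a,b,c,x,a,b,c,x,\dash)
\end{array}
\]
The exceptional subsets are the ``induced copies'' of \cite{M1}, and the relations are the ones chosen there. Let $\isB^+$ be the set of exceptional relations for all exceptional subsets of $S$.

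Hu and Zhang \cite{HZ1,HZ2} found spanning relations in types $A_n$, $B_n$, and $D_n$ with $*=\mathrm{id}$. Hamaker, Marberg, and Pawlowski \cite[Theorem 7.9]{HMP} gave a much larger spanning set that works in every twisted Coxeter system. Starting from that set, and using a computer calculation, Marberg obtained the following.

\begin{theorem}[Marberg {\cite[Theorem 1.4]{M1}}]\label{marberg-thm}
If all irreducible components of $(W,S)$ are finite or affine, then for each $z\in\I_*$ the set $\iR_*(z)$ is a single class of the equivalence relation generated by $\isB\cup\isB^+$.
\end{theorem}

Hansson and Hultman \cite[Theorems 1.2 and 4.1]{HH} removed both the computer and the hypothesis on $(W,S)$. Our purpose is to give a simpler proof of their general result, which we state with Marberg's relations so that it visibly contains Theorem~\ref{marberg-thm}.

\begin{theorem}[Hansson and Hultman \cite{HH}]\label{main-thm}
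For every twisted Coxeter system $(W,S,*)$ and every $z\in\I_*$, the set $\iR_*(z)$ is a single class of the equivalence relation generated by $\isB\cup\isB^+$.
\end{theorem}

We keep the outline of \cite{HH}: induct by sorting words according to their last letter, and show that a new relation can be needed only at the longest element of a parabolic subgroup. The observation that the exceptional diagrams have disconnected complements is also from \cite{HH}. The simplifications are in the steps that carry the work.

\begin{itemize}
\item One must know when an involution word can end with one side of a braid relation. In \cite[Lemmas 3.2--3.6]{HH} this takes five lemmas on words, based on an exchange property for involution words. The treatments in \cite[\S1.4]{L}, \cite[\S3]{M1}, and \cite[\S4]{M2} go through the possible shapes of a dihedral double coset. Here it is a single count of roots (Lemma~\ref{count-lem}).
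\item In \cite[Lemma 3.9]{HH} the exceptional types are found by comparing $*$ with conjugation by the longest element across the classification of finite Coxeter groups. Here a direct argument shows that the diagram is a star, so that beyond rank two only four groups are ever examined.
\end{itemize}

We also check the four exceptional relations together, by writing the longest element as a power of a Coxeter element. The proof assumes only textbook facts from \cite{Hum}, and no earlier result about involution words.

Section~\ref{prelim-sect} sets up the root system and the basic recursion for involution words. Section~\ref{rel-sect} shows that the relations preserve each set $\iR_*(z)$. Section~\ref{red-sect} contains the two lemmas that drive the induction, which is carried out in Section~\ref{proof-sect}.

\section{Preliminaries}\label{prelim-sect}

For $J\subset S$ let $W_J=\langle J\rangle$. A $\circ$-product of generators lies in $W_J$ only if all of its factors do. Hence, when $J=J^*$, an element of $\I_*\cap W_J$ has the same involution words in $W_J$ as in $W$. We may therefore assume that $S$ is finite.

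Let $V$ be the geometric representation of $W$. It has a basis of simple roots $\alpha_s$ for $s\in S$, an invariant form with $(\alpha_s,\alpha_t)=-\cos(\pi/m(s,t))$, and the faithful action $sv=v-2(\alpha_s,v)\alpha_s$. Write $V_J$ for the span of $\{\alpha_s:s\in J\}$ and $\Phi_J^+\subset V_J$ for the set of positive roots of $W_J$. The \emph{descents} of $w\in W$ are the elements of $\DesR(w)=\{s\in S:\ell(ws)<\ell(w)\}$. We use the following facts freely \cite[Chapters 1, 2, 5, and 6]{Hum}.
\begin{itemize}
\item Every root is a unit vector and is either positive or negative. A generator $s$ changes the sign of $\pm\alpha_s$ and of no other root.
\item An element $w$ makes exactly $\ell(w)$ positive roots negative, and $s\in\DesR(w)$ if and only if $w\alpha_s<0$.
\item The group $W_J$ acts trivially on $V/V_J$, and it is finite exactly when $\Phi_J^+$ is finite. In that case the form is positive definite on $V_J$ and the Coxeter diagram of $J$ has no cycles. Moreover the longest element $w_J$ satisfies $w_J^2=1$ and $\ell(w_J)=|\Phi_J^+|$, and $-w_J$ permutes $\{\alpha_s:s\in J\}$.
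\end{itemize}
In particular, if $J\subset\DesR(w)$ then $w$ makes all of $\Phi_J^+$ negative, so $W_J$ is finite.

Let $*$ act linearly on $V$ by $\alpha_s^*=\alpha_{s^*}$. For $w\in W$ define an isometry $\theta_w$ of $V$ by $\theta_wv=(wv)^*$. This map permutes the roots, and
\[
\theta_{u^*wu'}=u\,\theta_w\,u',\qquad
w\in\I_*\iff\theta_w^2=1,\qquad
s\in\DesR(w)\iff\theta_w\alpha_s<0
\]
for $u,u'\in W$ and $s\in S$. For $z\in\I_*$ and $s\in S$, set
\[
z\rtimes s=\begin{cases}zs&\text{if }\theta_z\alpha_s=\pm\alpha_s,\\ s^*zs&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad
\ellhat(z)=\tfrac12\ell(z)+\tfrac14\left(\tr\theta_1-\tr\theta_z\right).
\]
The next two statements are well known \cite{H2,RS}, and $\ellhat$ is a form of Hultman's rank formula \cite[Theorem 4.8]{H1}. We include proofs for completeness.

\begin{lemma}\label{step-lem}
Let $z\in\I_*$, $s\in S$, and $y=z\rtimes s$. Then $y\in\I_*$ and $y\rtimes s=z$, and $s$ is a descent of exactly one of $y$ and $z$. If $s\in\DesR(z)$ then $s^*\circ z\circ s=z$. Otherwise $s^*\circ z\circ s=y$ and $\ell(y)>\ell(z)$ and $\ellhat(y)=\ellhat(z)+1$.
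\end{lemma}

\begin{proof}
If $\theta_z\alpha_s=\pm\alpha_s$, then $\theta_z$ commutes with $s$, so $y=zs=s^*z$ and $\theta_y\alpha_s=-\theta_z\alpha_s$. If not, then $\theta_y=s\theta_zs$, and the root $\theta_y\alpha_s=-s\theta_z\alpha_s$ is not $\pm\alpha_s$ and has sign opposite to that of $\theta_z\alpha_s$. In both cases $\theta_y^2=1$, and the first assertions follow.

We have $\ell(s^*z)=\ell(zs)$ because $(s^*z)^{-1}=(zs)^*$. So $s^*\circ z\circ s=z$ when $s\in\DesR(z)$. Suppose instead that $s\notin\DesR(z)$, so that $s\in\DesR(y)$ and $s^*\circ z\circ s=(s^*z)\circ s=y$. If $\theta_z\alpha_s=\alpha_s$, then $\ell(y)=\ell(z)+1$, and $\theta_y-\theta_z$ is the map $v\mapsto-2(\alpha_s,v)\alpha_s$, which has trace $-2$. Otherwise $\ell(y)=\ell(s^*z)+1=\ell(z)+2$ and $\tr\theta_y=\tr\theta_z$. Either way $\ellhat$ increases by one.
\end{proof}

\begin{corollary}\label{last-cor}
Let $z\in\I_*$. The set $\iR_*(z)$ is nonempty, and its words have length $\ellhat(z)\le\ell(z)$. Their last letters are exactly the descents of $z$. For $s\in\DesR(z)$, the words in $\iR_*(z)$ ending in $s$ are obtained by appending $s$ to the words in $\iR_*(z\rtimes s)$.
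\end{corollary}

\begin{proof}
Appending a letter to a word either leaves its value unchanged or raises $\ellhat$ by one. Since $\ellhat(1)=0$, a word with value $z$ has at least $\ellhat(z)$ letters. If $s\in\DesR(z)$, then $z\rtimes s$ is shorter than $z$, and appending $s$ to a word with value $z\rtimes s$ gives a word with value $z$. By induction on $\ell(z)$ the bound is attained and $\ellhat(z)\le\ell(z)$.

Conversely, deleting the last letter $s$ from a word in $\iR_*(z)$ leaves an involution word for some $y\ne z$. Lemma~\ref{step-lem} then gives $z=y\rtimes s$, so $s\in\DesR(z)$ and $y=z\rtimes s$.
\end{proof}

\section{Relations}\label{rel-sect}

\begin{lemma}\label{star-lem}
Suppose $J=J^*\subset S$ generates a finite group, and its Coxeter diagram is a star with at least two leaves. Then $J$ is exceptional if and only if $\theta_{w_J}=-1$ on $V_J$. In this case the two prefixes in the exceptional relation of $J$ belong to $\iR_*(w_J)$.
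\end{lemma}

\begin{proof}
Let $x$ be the center and let $p$ be the product of the leaves. Positive definiteness on $V_J$ requires $\sum_a\cos^2(\pi/m(x,a))<1$, where $a$ runs over the leaves. So $W_J$ has type $A_3$, $B_3$, $H_3$, or $D_4$. In these types the Coxeter number is $h=4,6,10,6$ and $\ell(w_J)=|J|h/2=6,9,15,12$, respectively. Moreover
\begin{equation}\label{cox-eq}
w_J=(xp)^{h/2}=(px)^{h/2}.
\end{equation}
In type $A_3$ one checks this in $S_4$, where $-w_J$ interchanges $\alpha_a$ and $\alpha_b$. In the other three types all degrees of $W_J$ are even, so the $(h/2)$th power of any Coxeter element is $-1=w_J$ on $V_J$ \cite[\S\S3.18--3.19]{Hum}. The condition $\theta_{w_J}=-1$ on $V_J$ says that $-w_J\alpha_s=\alpha_{s^*}$ for all $s\in J$, so the first claim follows.

Assume $J$ is exceptional. The maps $\theta_1$ and $\theta_{w_J}$ agree on $V/V_J$, so their traces differ by $|J|+|\{s\in J:s^*=s\}|$. Thus $\ellhat(w_J)=4,6,9,8$, respectively. These are the lengths of the given prefixes, so it remains to compute their values.

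In type $^2A_3$, first use a braid relation to replace $(x,a,x,b)$ by $(a,x,a,b)$; this does not change the value. Now group adjacent leaves. Since $x\circ x=x$ and $p\circ p=p$, the value of each of the eight prefixes is a $\circ$-product of $h+1$ factors alternating between $x$ and $p$. The products in \eqref{cox-eq} have $\ell(w_J)$ letters and are therefore reduced. So the first $h$ factors already give $w_J$, which absorbs the last factor.
\end{proof}

\begin{corollary}\label{preserve-cor}
Every relation in $\isB\cup\isB^+$ preserves every set $\iR_*(z)$.
\end{corollary}

\begin{proof}
The relations preserve the length of a word. By associativity of $\circ$, the value of a word is unchanged by a braid relation, and also by exchanging a prefix for another with the same value. The half-braid relations are such exchanges by definition, and the exceptional relations are such exchanges by Lemma~\ref{star-lem}.
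\end{proof}

\section{Reductions}\label{red-sect}

The following is the key step.

\begin{lemma}\label{count-lem}
Let $s,t$ be distinct descents of $z\in\I_*$, and put $J=\{s,t\}$. If $\theta_zV_J\neq V_J$, then some word in $\iR_*(z)$ ends with $m(s,t)$ letters alternating between $s$ and $t$.
\end{lemma}

\begin{proof}
For $w\in W$, let $n(w)$ be the number of roots $\beta\in\Phi_J^+$ with $\theta_w\beta<0$. Then $n(z)=|\Phi_J^+|=m(s,t)<\infty$. Suppose $y\in\I_*$ satisfies $\theta_yV_J\ne V_J$ and $n(y)>0$. Then $y$ has a descent $r\in J$. The map $\theta_{y\rtimes r}$ is $\theta_yr$ or $r\theta_yr$, so it does not preserve $V_J$ either. We claim that
\[
n(y\rtimes r)=n(y)-1 .
\]
Since $r$ negates $\alpha_r$ and permutes the rest of $\Phi_J^+$, we have $n(yr)=n(y)-1$. So the claim can fail only if $\theta_y\alpha_r\ne\pm\alpha_r$ and the left factor $r$ changes the sign of $\theta_yr\beta$ for some $\beta\in\Phi_J^+$. In that event $\theta_yr\beta=\pm\alpha_r$, whence $\theta_y\alpha_r=\pm r\beta\in V_J$. But then $\alpha_r$ and $\theta_y\alpha_r$ form a basis of $V_J$, and $\theta_y$ interchanges them. This contradicts $\theta_yV_J\neq V_J$, and the claim is proved.

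Starting from $z$, we can therefore take $m(s,t)$ successive steps $y\mapsto y\rtimes r$ with $r\in J\cap\DesR(y)$. The letters used must alternate, because $r$ is not a descent of $y\rtimes r$. By Corollary~\ref{last-cor} these letters, read backwards, end a word in $\iR_*(z)$.
\end{proof}

The second lemma plays the role of \cite[Lemma 3.8]{HH}. It is a variant of the classical argument that conjugates an involution to a longest element \cite{R}.

\begin{lemma}\label{longest-lem}
Let $z\in\I_*$ and $D=\DesR(z)$. If $\theta_zV_D=V_D$, then $z=w_D$ and $D=D^*$.
\end{lemma}

\begin{proof}
We show that $\theta_zw_D\alpha_r>0$ for every $r\in S$. For $r\in D$ this holds because $-w_D\alpha_r$ is a simple root indexed by $D$. For $r\notin D$, the root $\theta_z\alpha_r$ is positive and lies outside $V_D$, and $\theta_zw_D\alpha_r$ is congruent to it modulo $V_D$. So $\theta_zw_D\alpha_r$ has a positive coefficient and is a positive root. Thus $zw_D$ has no descents, and $z=w_D$. Finally, $V_D=\theta_{w_D}V_D=V_{D^*}$.
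\end{proof}

\section{Proof of Theorem~\ref{main-thm}}\label{proof-sect}

Call two words \emph{equivalent} if they are connected by relations in $\isB\cup\isB^+$. In view of Corollary~\ref{preserve-cor}, we must show that all words in $\iR_*(z)$ are equivalent. We induct on $\ell(z)$, the case $z=1$ being trivial.

Equivalent words stay equivalent when the same letter is appended to both. By Corollary~\ref{last-cor} and induction, any two words in $\iR_*(z)$ with the same last letter are equivalent. Taking last letters therefore turns the equivalence classes in $\iR_*(z)$ into the blocks of a partition of $D=\DesR(z)$. Suppose there is more than one block. Let $X$ be a smallest block and let $L=D\setminus X$, so that $1\le|X|\le|L|$. Then:
\begin{equation}\label{cut-eq}
\text{no relation in $\isB\cup\isB^+$ changes the last letter of a word in $\iR_*(z)$ from $X$ to $L$.}
\end{equation}
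Applying this to the braid relations, we see from Lemma~\ref{count-lem} that $\theta_z$ preserves the plane $V_{\{x,a\}}$ for all $x\in X$ and $a\in L$. These planes span $V_D$, so $z=w_D$ and $D=D^*$ by Lemma~\ref{longest-lem}.

\medskip
\noindent\emph{Case $|L|=1$.} Write $D=\{x,a\}$. The words in $\iR_*(z)$ use only these two letters and have no equal adjacent letters. Both letters occur as last letters, so $\iR_*(z)$ consists of the two alternating words of length $\ellhat(z)\le\ell(z)=m(x,a)$. These differ by a braid or half-braid relation, contradicting \eqref{cut-eq}.

\medskip
\noindent\emph{Case $|L|\ge2$.} Since $z=w_D$ and $D=D^*$, the map $-\theta_z$ permutes the simple roots indexed by $D$. It preserves each pair $\{\alpha_x,\alpha_a\}$ with $x\in X$ and $a\in L$. Each $\alpha_x$ is the common element of two such pairs, so it is fixed, and then so is each $\alpha_a$. Thus $\theta_z=-1$ on $V_D$.

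Suppose some $x\in X$ commutes with some $a\in L$. Then $z\rtimes x=zx$ and $\theta_{zx}\alpha_a=-\alpha_a$. By Corollary~\ref{last-cor} some word in $\iR_*(z)$ ends in $(a,x)$, and commuting these letters contradicts \eqref{cut-eq}. Hence every vertex of $X$ is joined to every vertex of $L$ in the Coxeter diagram of $D$.

This diagram has no cycles, as $W_D$ is finite. The absence of $4$-cycles forces $|X|=1$, and the absence of triangles means that there are no edges within $L$. So the diagram is a star whose set of leaves is $L$. By Lemma~\ref{star-lem}, the set $D$ is exceptional and its exceptional relation connects two words in $\iR_*(z)$. One of them ends in the center and the other in a leaf, which again contradicts \eqref{cut-eq}.

\medskip
There is therefore only one block. This proves Theorem~\ref{main-thm}, and with it Theorem~\ref{marberg-thm}. \qed

\begin{remark}
The proof uses the half-braid relation \eqref{half-eq} only when $\{s^*,t^*\}=\{s,t\}$ and $k=\ellhat(w_{\{s,t\}})$. By the formula for $\ellhat$, this number is $\lfloor m(s,t)/2\rfloor+1$ if $*$ fixes $s$ and $t$, and $\lceil m(s,t)/2\rceil$ if $*$ interchanges them. These are the lengths $m_*(s,t)$ given in \cite{M1}.
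\end{remark}

\end{document}
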